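# The functional equation of the Siegel series for arbitrary lattices over arbitrary local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Siegel series of a quadratic lattice $L$ interpolates the densities of representations of $L$ by sums $H^k$ of hyperbolic planes. We prove an explicit functional equation for the densities of representations by $M\perp H^k$, where $M$ is any integral lattice and congruence conditions of any level are allowed. It holds for quadratic and Hermitian lattices over every non-archimedean local field, including dyadic fields and fields of characteristic 2. The case $M=0$ is the Katsurada–Ikeda functional equation, with the restriction on the characteristic removed. We also answer a question of Cho on local densities and extended Gross–Keating data.

## 1. Introduction

Let $F$ be a non-archimedean local field, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p=(\varpi)$ and residue cardinality $q$.

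### Previous results

Katsurada [Ka] proved the functional equation of the Siegel series over $\mathbb Q_p$. Ikeda [I1, Theorem 4.1] proved it whenever $\operatorname{char}F\ne2$. For Hermitian analogues see [KS], [I2] and [Hi].

Eisenstein series with level lead to representations by $M\perp H^k$ with $M$ not self-dual. The functional equation of the Whittaker functional [I1, §3] relates a section to its image under the intertwining operator, but does not identify that image. The strongest explicit results I know concern prime level.

* Gunji [G1], [G2, §3] proved functional equations for the ramified Siegel series over $\mathbb Q_p$ of odd prime level $p$, with trivial or quadratic character.
* The December 2026 preprint [V, Theorem 1.4.1] proves functional equations for quadratic and Hermitian local density polynomials when $M$ is a vertex lattice, that is, when a uniformizer kills $M^\vee/M$. (I have seen only excerpts of [V], and this description rests on them.)

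We treat every $M$, every level and every characteristic. The proof uses none of the earlier functional equations.

### Notation

We handle three cases together.

* In the *quadratic case*, $E=F$ and $\kappa=1$. A form is a quadratic form $Q$, and $h(x,y)=Q(x+y)-Q(x)-Q(y)$.
* In the *inert* and *ramified cases*, $E/F$ is an unramified, respectively ramified, separable quadratic extension, and $\kappa=0$. A form is $Q(x)=h(x,x)$, with $h$ Hermitian and linear in the first variable.

Let $\mathcal O$, $\Pi$ and $q_E$ be the ring of integers, a uniformizer and the residue cardinality of $E$. Let $\mathfrak a$ be the inverse different of $E/F$, and write $\operatorname{tr}=\operatorname{tr}_{E/F}$. In every case
$$Q(x+y)=Q(x)+Q(y)+\operatorname{tr}h(x,y),\qquad \operatorname{tr}\mathfrak a=\mathfrak o.$$

A space is *regular* if it has no vector $v\neq0$ with $Q(v)=0$ and $h(v,\cdot)=0$. This just means that $h$ is nondegenerate, except in the quadratic case in characteristic 2, where it is weaker.

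An $\mathcal O$-lattice $N$ is *integral* if $Q(N)\subset\mathfrak o$. Then $h(N,N)\subset\mathfrak a$. An *overlattice* always means an integral lattice containing $N$ in the same space. The hyperbolic plane is $H=\mathcal Oe\oplus\mathcal Of$, where $Q(e)=Q(f)=0$ and $h(e,f)$ generates $\mathfrak a$.

Let $N$ be integral of rank $d$. Let $R(N)$ be the set of $x\in N$ with $h(x,N)\subset\Pi\mathfrak a$, where in the quadratic case we also require $Q(x)\in\mathfrak p$. Then $\bar N=N/R(N)$ is a regular quadratic, a nondegenerate Hermitian, or a symplectic space over the residue field, in the three cases respectively. (In the ramified case $h(x,x)\in\mathfrak o\subset\Pi\mathfrak a$.) Put
$$\rho(N)=\dim\bar N,\qquad \tau(N)=d-\rho(N).$$
In the quadratic case with $\rho(N)$ even, put $\chi(N)=1$ if $\bar N$ is split or zero, and $\chi(N)=-1$ otherwise. In all other situations put $\chi(N)=0$.

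Put $c_i=1$ for even $i$. For odd $i$, put $c_i=-1$ in the inert case and $c_i=0$ otherwise. Define
$$\Delta(d)=\prod_{i=1}^d(1-c_iq^{-i}),\qquad
w_N(z)=\bigl(1+\chi(N)q^{(\tau(N)-z)/2}\bigr)\prod_{j=0}^{\tau(N)-1}(1-c_{d-j}q^{j-z}).$$

For an integral lattice $P$ in a regular space, choose a maximal overlattice $P_0$ and put
$$Z_P(s)=\sum_{P'\supset P}[P':P]^{-s}w_{P'}(\kappa+s),\qquad
\gamma_P(s)=[P_0:P]^s\,\frac{w_{P_0}(\kappa-s)}{w_{P_0}(\kappa+s)}.$$
The sum runs over overlattices. We will see that it is finite and that $\gamma_P$ does not depend on $P_0$.

For a finite $\mathcal O$-module $C$, with $t=\dim C/\Pi C$, put
$$\phi_s(C)=|C|^s\prod_{i=0}^{t-1}(1-q_E^{\,i-s}),\qquad
\mu(C)=\begin{cases}(-1)^tq_E^{t(t-1)/2}&\text{if }\Pi C=0,\\0&\text{otherwise.}\end{cases}$$

### Results

Fix a space $(V,Q)$ of dimension $m\ge0$, a form $B$ on $E^n$ with $n\geq1$, and a linear map $x_0:E^n\to V$. Put $L=\mathcal O^n$. We assume only that $V\perp(E^n,-B)$ is regular.

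Let $\mathcal H_n$ be the lattice of integral forms on $L$. For a lattice $M\subset V$, the local density is
$$\alpha(M)=\lim_{e\to\infty}
\frac{\operatorname{vol}\{x\in x_0+\operatorname{Hom}(L,M):\ Q\circ x-B\in\varpi^e\mathcal H_n\}}{\operatorname{vol}(\varpi^e\mathcal H_n)},\tag{1}$$
where $\operatorname{Hom}(L,M)$ and $\mathcal H_n$ have volume 1. Call $M$ *admissible* if the lattice
$$P_M=\{(v+x_0(l),\,l):v\in M,\ l\in L\}\subset V\perp(E^n,-B)$$
is integral. When $x_0=0$, we have $P_M=M\perp(L,-B)$. Admissibility then says that $M$ and $B$ are integral, and $\alpha(M)$ is the usual density of representations of $B$ by $M$.

**Theorem 1.** *Let $M$ be admissible and put $P=P_M$. Below, $M'$ runs over the admissible lattices containing $M$.*

**(a)** *There is a unique polynomial $A_M(s)$ in $q^{-s/2}$ such that, for all $k\ge0$ with $m+2k\ge n$,*
$$\alpha(M\perp H^k)=\frac{\Delta(m+2k)}{\Delta(m+2k-n)}\cdot\frac{A_M(m+2k-n-\kappa)}{w_M(m+2k)}.$$
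*It is given by*
$$A_M(s)=\sum_{\substack{P'\supset P\\ P'\cap V=M}}[P':P]^{-s}w_{P'}(\kappa+s)
=\sum_{M'}\mu(M'/M)\,[M':M]^{-s}Z_{P_{M'}}(s).\tag{2}$$

**(b)** *It satisfies the functional equation*
$$\boxed{\ \gamma_P(s)\,A_M(s)=\sum_{M'}\phi_s(M'/M)\,A_{M'}(-s).\ }$$

**(c)** *The combination $A^\circ_M(s)=\sum_{M'}\mu(M'/M)A_{M'}(s)$, which involves only lattices $M'\subset\Pi^{-1}M$, satisfies the scalar functional equation*
$$A^\circ_M(-s)=\gamma_P(s)\,A^\circ_M(s).$$

If $M$ is maximal, the sum in (b) has one term.

Every Schwartz function on $V^n$ is a linear combination of characteristic functions of cosets $x_0+M^n$, with $M$ integral and $h(x_0(L),M)\subset\mathfrak a$: take $M$ small enough. For such a coset, either $M$ is admissible or all the densities $\alpha(M\perp H^k)$ vanish. So Theorem 1 covers densities weighted by any Schwartz function, that is, Siegel–Weil sections of any level. We do not treat sections induced from general ramified characters.

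To compare with [I1], take the quadratic case, and let $P$ be an integral lattice of rank $d$. The usual invariants make sense in every characteristic.

* $D_P$ is $(-4)^{\lfloor d/2\rfloor}$ times the determinant of the half-integral matrix of $P$. It is a polynomial over $\mathbb Z$ in the coefficients of the form. Assume $D_P\ne0$, which implies regularity.
* For odd $d$, put $\eta_P=1$ if the space is split, and $\eta_P=-1$ otherwise. This is the Clifford invariant.
* For even $d$, put $\xi_P=1,-1,0$ according as the discriminant algebra (the centre of the even Clifford algebra) is split, an unramified field, or ramified. If $\mathfrak d_P$ is its discriminant ideal, put $\delta_P=(\operatorname{ord}D_P-\operatorname{ord}\mathfrak d_P)/2$.

**Theorem 2.** *Let $F$ have any characteristic, and let $P$ be as above. Then*
$$\gamma_P(s)=\begin{cases}\eta_P\,q^{s\operatorname{ord}(D_P)/2}&d\text{ odd},\\[2pt]
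q^{s\delta_P}\,\theta(s)/\theta(-s)&d\text{ even},\end{cases}
\qquad \theta(s)=\frac{1-\xi_Pq^{-(1+s)/2}}{1-q^{-1-s}}.$$
*For an integral quadratic form $B$ in $n$ variables with $D_B\neq0$, the normalized Siegel series $F_B(X)$ of [I1] (recalled in §6) is a polynomial, and*
$$F_B(q^{-n-1}X^{-1})=\begin{cases}
(q^{(n+1)/2}X)^{-2\delta_B}F_B(X)&n\text{ even},\\[2pt]
\eta_B\,(q^{(n+1)/2}X)^{-\operatorname{ord}D_B}F_B(X)&n\text{ odd}.\end{cases}$$

Cho [C, Problem 1.1] asked for a rule attaching to each pair of quadratic lattices a family of lattices whose extended Gross–Keating data determine the local density. He found one when the two lattices are equal and $F$ is non-dyadic or unramified over $\mathbb Q_2$. Theorem 1 gives a rule in general.

**Corollary 3.** *Fix a finite extension $F$ of $\mathbb Q_p$, with $p$ arbitrary. Let $M$ and $(L,B)$ be nondegenerate integral quadratic lattices of ranks $m\ge n\ge1$. The density of representations of $B$ by $M$ is determined by the multiset of extended Gross–Keating data of the lattices*
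$$M\quad\text{and}\quad M'\perp(L,-B)\qquad(M\subset M'\subset\varpi^{-1}M,\ \ M'\text{ integral}).$$

### Method and credit

We compute in two ways a volume of isotropic $r$-frames in a lattice of rank $d$. The resulting identity is polynomial in $q^{\pm r}$ and $q^{\pm d/2}$. We then specialize to $r=d-\kappa$, outside the range in which the identity was derived, and obtain the functional equation.

For $M=0$, the first sum in (2) is the formula of Cho and Yamauchi [CY], which builds on Kitaoka's work. See [LZ] for self-dual $M$. Relations between densities of orthogonal sums and of orthogonal complements are classical [Ki, §5.6], and Zhu's difference formula [Z] is a rank-one relative of the second sum in (2). Encoding an embedding by an overlattice of an orthogonal sum is in the spirit of Kneser–Nikulin gluing. The functions $\mu$ and $\phi_s$ are P. Hall's Möbius and Eulerian functions [Ha]. As far as I know, the two-variable interpolation is new.

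## 2. Preliminaries

### Lattices

**Lemma 4.** *Let $N$ be an integral lattice of rank $d$ in a regular space, with invariants $\rho,\chi$.*

**(a)** *$N$ has finitely many overlattices.*

**(b)** *If $y\in N$, $Q(y)=0$ and $h(N,y)=\mathfrak a$, then $y$ is a standard basis vector of a copy of $H$ in $N$. A copy of $H$ splits off orthogonally from every integral lattice containing it. In particular, the overlattices of $N\perp H^k$ are the lattices $N'\perp H^k$. Also $w_{N\perp H}=w_N$.*

**(c)** *For integers $r$ with $0\le2r\le d$,*
$$\frac{w_N(d-2r)}{\Delta(d-2r)}=\begin{cases}(1+\chi q^{r-\rho/2})/\Delta(\rho-2r)&\text{if }\rho\ge2r,\\0&\text{if }\rho<2r.\end{cases}$$
*This vanishes exactly when $\rho<2r$, or $\rho=2r$ and $\chi=-1$. In particular $w_N(d)\ne0$.*

**(d)** *Suppose $N'=N+\mathcal Ov$ is integral, with invariants $\rho',\chi'$. Then one of the following holds:*

* *(i) $N\to\bar N'$ is onto, $\rho'=\rho$ and $\chi'=\chi$;*
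* *(ii) $v+N$ does not meet $R(N')$, and $\rho'=\rho+1$;*
* *(iii) $v+N$ does not meet $R(N')$, $\rho'=\rho+2$ and $\chi'=\chi$.*

*Proof.* (a) Every overlattice lies in $\{v:Q(v)\in\mathfrak o,\ h(v,N)\subset\mathfrak a\}$, so it suffices to show that this set is bounded. If it were not, we could rescale an unbounded sequence into the compact set $N\setminus\Pi N$. A limit point would contradict regularity.

(b) Choose $f_0\in N$ such that $h(f_0,y)$ generates $\mathfrak a$. Since $Q(f_0+ay)=Q(f_0)+\operatorname{tr}(a\,h(y,f_0))$, some $f=f_0+ay$ with $a\in\mathcal O$ has $Q(f)=0$. Then $\mathcal Oy+\mathcal Of\cong H$.

A vector in an integral lattice containing $H$ pairs with $H$ into $\mathfrak a$, so its orthogonal projection to $H\otimes E$ lies in $H$. This gives the splitting. Adding $H$ does not change $\tau$, $\chi$ or the parity of the rank.

(c) If $\rho\geq 2r$, substitute $i=d-2r-j$ in the product defining $w_N$. If $\rho<2r$, the factor with $j=d-2r$ occurs and equals zero.

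(d) Let $W$ be the image of $N$ in $\bar N'$. Then $\bar N$ is the quotient of $W$ by its radical, where in the quadratic case the radical includes the condition $Q=0$. If $W=\bar N'$, we are in (i).

Otherwise $W$ is a hyperplane not containing $\bar v$. Pairing with $\bar v$ is injective on the radical of $W$, so that radical has dimension at most one. Dimension zero gives (ii). If the radical is spanned by $x\neq0$, then $W=x^\perp$, and $\bar N'$ is the orthogonal sum of $W/\langle x\rangle$ and a hyperbolic plane. This gives (iii). ∎

### Convolution

For functions on isomorphism classes of finite $\mathcal O$-modules, put
$$(f*g)(C)=\sum_{C'\subset C}f(C')\,g(C/C').$$
This product is associative, and it is commutative by duality of finite modules. Its unit $\mathbf 1$ is the indicator function of the zero module.

Put $\nu_s(C)=|C|^s$. The $q$-binomial theorem, applied to the socle of $C$, gives $\mu*\nu_0=\mathbf 1$. Pointwise multiplication by $\nu_s$ respects the product $*$.

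For an integer $r\ge0$, Nakayama's lemma shows that $\phi_r(C)$ is the number of $r$-tuples generating $C$. Sorting all $r$-tuples by the submodule they generate gives $\phi_r*\nu_0=\nu_r$. For fixed $C$ both sides are polynomials in $q_E^r$, so the identity holds for complex $r$. Thus
$$(\nu_s\mu)*\nu_s=\mathbf 1,\qquad \nu_0*\phi_s=\nu_s,\qquad \mu*\nu_s=\phi_s,\qquad(\nu_s\mu)*\phi_s=\mu.\tag{3}$$

These functions act on functions $G$ of integral lattices by
$$(f\cdot G)(N)=\sum_{N'\supset N}f(N'/N)\,G(N').$$
They act in the same way on functions of admissible lattices. Both classes of lattices are closed under passing to sublattices of finite index, so $f\cdot(g\cdot G)=(f*g)\cdot G$.

### The measure on isotropic frames

Let $\mathcal V$ be a regular space of dimension $d$. For $y\in\mathcal V^r$, let $G(y)$ be the form $t\mapsto Q(\sum t_iy_i)$ on $E^r$. Its coordinates are $Q(y_i)$ and $h(y_j,y_i)$ for $i<j$. In these coordinates $\mathcal H_r=\mathfrak o^r\times\mathfrak a^{r(r-1)/2}$.

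An *isotropic frame* is a linearly independent tuple $y$ with $G(y)=0$. By regularity, the linear forms $h(\cdot,y_i)$ are then independent. Hence $G$ is a submersion at $y$.

A lattice $N\subset\mathcal V$ therefore defines a fibre (Gelfand–Leray) measure $\lambda_N$ on the manifold of isotropic frames; see [Ig, §7.6]. For a compact open set $\Omega$ of independent tuples,
$$\lambda_N(\Omega\cap G^{-1}(0))=\lim_{e\to\infty}\frac{\operatorname{vol}\{y\in\Omega:G(y)\in\varpi^e\mathcal H_r\}}{\operatorname{vol}(\varpi^e\mathcal H_r)},\tag{4}$$
where $N^r$ and $\mathcal H_r$ have volume 1. This uses only the implicit function theorem, so it is valid in every characteristic.

Normalize $|\Pi|_E=q_E^{-1}$. A matrix $a\in\mathrm{GL}_r(E)$ scales volume on $\mathcal V^r$ by $|\det a|_E^d$. It scales volume on the space of forms by $|\det a|_E^{r+\kappa}$, as one checks on diagonal matrices. Hence
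$$\lambda_N(Sa)=|\det a|_E^{\,d-r-\kappa}\lambda_N(S),\qquad \lambda_N=[N':N]^r\lambda_{N'}\quad(N\subset N').\tag{5}$$

**Lemma 5.** *Suppose that each member $U$ of a family of totally isotropic $r$-planes carries lattices $\Lambda_1(U)\subset\Lambda_2(U)$ of a fixed index $c$. Let $S_i$ be the set of all bases of the lattices $\Lambda_i(U)$, and assume that $S_1,S_2$ are Borel. Then*
$$\lambda_N(S_1)=c^{\,r+\kappa-d}\lambda_N(S_2).$$

*Proof.* Give $\mathrm{GL}_r(\mathcal O)$ volume 1 in the unimodular group $\mathrm{GL}_r(E)$. For $y\in S_1$, the matrices $a$ with $ya\in S_2$ form one coset of $\mathrm{GL}_r(\mathcal O)$, and they satisfy $|\det a|_E=c$. For $y\in S_2$, those with $ya^{-1}\in S_1$ also form one coset. By Fubini and (5),
$$\lambda_N(S_1)=\int\lambda_N(S_1\cap S_2a^{-1})\,da
=c^{\,r+\kappa-d}\int\lambda_N(S_1a\cap S_2)\,da=c^{\,r+\kappa-d}\lambda_N(S_2).\qquad∎$$

## 3. A volume formula

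Let $N$ be an integral lattice of rank $d$ in a regular space. Call an isotropic frame $y$ *$N$-adapted* if the map $x\mapsto(h(x,y_i))_i$ sends $N$ onto $\mathfrak a^r$.

Let $U$ be the span of $y$. By duality of lattices, $y$ is $N$-adapted exactly when it is a basis of the lattice
$$U^\sharp=\{u\in U:h(N,u)\subset\mathfrak a\}.$$
The lattice $N_U=N+U^\sharp$ is integral.

Let $N_1$ be any overlattice of $N$. Then $N_1\cap U=N_1\cap U^\sharp$. The modular law and the isomorphism theorems give
$$N_1\cap N_U=N+(N_1\cap U),\qquad [U^\sharp:N_1\cap U]=[N_U:N_U\cap N_1].\tag{6}$$

**Proposition 6.** *Let $1\le r\le d/2$, and let $v_1,\dots,v_r$ be vectors such that $N'=N+\sum\mathcal Ov_i$ is integral. The set of $N$-adapted frames with $y_i\in v_i+N$ for all $i$ has $\lambda_N$-measure*
$$\frac{\Delta(d)}{w_N(d)}\cdot\frac{w_{N'}(d-2r)}{\Delta(d-2r)}.\tag{7}$$

*Proof.* **The case $r=1$.** Write $v=v_1$, let $\lambda$ be the measure in question, and use the notation of Lemma 4(d).

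If $\rho'<2$, the set is empty by Lemma 4(b), and (7) is zero by Lemma 4(c). So assume $\rho'\ge2$. Then (7) equals
$$\frac{\Delta(\rho)}{\Delta(\rho'-2)}\cdot\frac{1+\chi'q^{1-\rho'/2}}{1+\chi q^{-\rho/2}}.\tag{8}$$

Let $y$ be uniformly distributed in $v+N$. Note that $N'=N+\mathcal Oy$. If $Q(y)\in\mathfrak p$, then $h(y,y)\in\Pi\mathfrak a$, so $h(N,y)=\mathfrak a$ is equivalent to $y\notin R(N')$.

If $h(N,y)=\mathfrak a$, the map $x\mapsto\operatorname{tr}h(x,y)$ sends $N$ onto $\mathfrak o$. By Hensel's lemma, $Q$ then carries the uniform measure on $y+\varpi N$ to the uniform measure on $Q(y)+\mathfrak p$. Therefore
$$\lambda=q\cdot\Pr[\,Q(y)\in\mathfrak p,\ y\notin R(N')\,].$$
Put $\sigma=\Pr[y\in R(N')]$. It equals $q_E^{-\rho}$ in (i), and $0$ in (ii) and (iii).

In the ramified case $h(y,y)\in\Pi\mathfrak a$ always, so $y\notin R(N')$ implies $h(N,y)=\mathfrak a$. For $x\in N$ we have
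$$Q(y+\Pi x)\equiv Q(y)+\operatorname{tr}(\Pi h(x,y))\pmod{\mathfrak p},$$
and $\operatorname{tr}(\Pi\mathfrak a)=\mathfrak o$. So $Q$ is equidistributed modulo $\mathfrak p$ on each class $y+\Pi N$ outside $R(N')$. Hence $\lambda=1-\sigma$.

In the quadratic case put $\epsilon=\chi q^{-\rho/2}$, and in the inert case put $\epsilon=(-q)^{-\rho}$. Define $\epsilon'$ likewise for $N'$. The standard count of isotropic vectors over a finite field is
$$q\Pr_{x\in N}[Q(x)\in\mathfrak p]=1+(q-1)\epsilon,$$
and similarly for $N'$. A uniform element of $N'$ is $x+av$, with $(x,a)$ uniform in $N\times\mathcal O$. Separating $a\in\varpi\mathcal O$ from $a\in\mathcal O^\times$ gives
$$1+(q-1)\epsilon'=q_E^{-1}\bigl(1+(q-1)\epsilon\bigr)+(1-q_E^{-1})\,q\Pr[Q(y)\in\mathfrak p].$$
In these two cases $Q(R(N'))\subset\mathfrak p$, so
$$\lambda=1+\frac{q-1}{q_E-1}(q_E\epsilon'-\epsilon)-q\sigma.$$

Now substitute the alternatives of Lemma 4(d). Both $\lambda$ and (8) take the following values.

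| Case | (i) | (ii) | (iii) |
|---|---|---|---|
| inert, or quadratic with $\rho$ even | $(1-\epsilon)(1+q\epsilon)$ | $1-\epsilon$ | $1$ |
| quadratic with $\rho$ odd | $1-q^{1-\rho}$ | $1+q\epsilon'$ | $1$ |
| ramified ($\rho,\rho'$ even) | $1-q^{-\rho}$ | does not occur | $1$ |

**The inductive step.** Let $r\ge2$, and put $N_1=N+\mathcal Ov_1$.

Suppose first that $w_{N_1}(d-2)=0$. The open set of possible vectors $y_1$ then has measure zero, so it is empty. By Lemma 4(c), either $\rho(N_1)<2$, or $\rho(N_1)=2$ and $\chi(N_1)=-1$. Applying Lemma 4(d) $r-1$ times, we find that either $\rho(N')<2r$, or $\rho(N')=2r$ and $\chi(N')=-1$. So (7) is also zero.

Now suppose $w_{N_1}(d-2)\ne0$. Fix an $N$-adapted isotropic vector $y_1\in v_1+N$. By Lemma 4(b),
$$N_1=H\perp K,\qquad N'=H\perp K',\qquad y_1\in H.$$
Since $h(N,y_1)=\mathfrak a$, we may change $v_2,\dots,v_r$ modulo $N$ so that they lie in $y_1^\perp$.

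Put $N^0=N\cap y_1^\perp$. Let $p:y_1^\perp\to K\otimes E$ be the projection with kernel $Ey_1$. It preserves $Q$ and $h$. We have
$$N_1\cap y_1^\perp=N^0+\mathcal Oy_1,\qquad N'\cap y_1^\perp=N^0+\mathcal Oy_1+\sum_{i\ge2}\mathcal Ov_i.$$
Applying $p$ gives $K=p(N^0)$ and $K'=K+\sum_{i\ge2}\mathcal O\,p(v_i)$.

We compute the fibre measure by imposing the equations successively.

1. For $i\ge2$, the linear equation $h(y_i,y_1)=0$ cuts $v_i+N$ down to $v_i+N^0$. The induced measure is the uniform probability measure, because $h(\cdot,y_1):N\to\mathfrak a$ is onto.
2. The map $p$ carries this measure to the uniform probability measure on $p(v_i)+K$.
3. The tuple $(y_1,\dots,y_r)$ is an $N$-adapted isotropic frame exactly when $(p(y_2),\dots,p(y_r))$ is a $K$-adapted isotropic frame.

We have $w_K=w_{N_1}$ and $w_{K'}=w_{N'}$. By induction, the fibre over $y_1$ has measure
$$\frac{\Delta(d-2)}{w_{N_1}(d-2)}\cdot\frac{w_{N'}(d-2r)}{\Delta(d-2r)}.$$
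This does not depend on $y_1$. Multiplying by the measure of the set of $y_1$, known from the case $r=1$, gives (7). ∎

Sum (7) over the $r$-tuples generating $N'/N$. For every overlattice $N'$ of $N$ we obtain
$$\lambda_N\{\text{bases of }U^\sharp:\ N_U=N'\}
=\phi_r(N'/N)\,\frac{\Delta(d)}{w_N(d)}\cdot\frac{w_{N'}(d-2r)}{\Delta(d-2r)},\tag{9}$$
where $U$ ranges over totally isotropic $r$-planes. The sets in (9) are open in the manifold of frames, so $N_U$ is locally constant in $U$. In particular, the sets to which we apply Lemma 5 below are Borel.

## 4. The interpolation identity

**Proposition 7.** *For every integral lattice $P$ in a regular space,*
$$\gamma_P(s)\,w_P(\kappa+s)=\sum_{P'\supset P}\phi_s(P'/P)\,w_{P'}(\kappa-s).\tag{10}$$
*The function $\gamma_P$ is independent of the choice of $P_0$. Moreover,*
$$\gamma_P(s)=[P':P]^s\gamma_{P'}(s)\quad\text{for every overlattice }P',\qquad Z_P(-s)=\gamma_P(s)Z_P(s).\tag{11}$$

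*Proof.* Take integers $1\le r\le k$, and put
$$N=P\perp H^k,\qquad N_0=P_0\perp H^k,\qquad d=\operatorname{rank}P+2k.$$
By Lemma 4(b), $N_0$ is maximal. Let $S$ be the set of bases of the lattices $N_0\cap U$, where $U$ ranges over all totally isotropic $r$-planes. We compute $\lambda_N(S)$ in two ways.

First, maximality gives $(N_0)_U=N_0$ for every $U$. So $S$ is the set of all $N_0$-adapted frames. By (9) for $N_0$, and by (5),
$$\lambda_N(S)=[P_0:P]^r\,\frac{\Delta(d)}{w_{P_0}(d)}\cdot\frac{w_{P_0}(d-2r)}{\Delta(d-2r)}.$$

Second, partition $S$ according to the overlattice $N_U=P'\perp H^k$. Form $U^\sharp$ with respect to $N$. By (6), $N_0\cap U$ has index $[P':P'\cap P_0]$ in $U^\sharp$. Lemma 5 and (9) give
$$\lambda_N(S)=\sum_{P'\supset P}[P':P'\cap P_0]^{r+\kappa-d}\,\phi_r(P'/P)\,\frac{\Delta(d)}{w_P(d)}\cdot\frac{w_{P'}(d-2r)}{\Delta(d-2r)}.$$

Comparing the two expressions, we get
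$$[P_0:P]^r\,w_{P_0}(d-2r)\,w_P(d)
=w_{P_0}(d)\sum_{P'\supset P}[P':P'\cap P_0]^{r+\kappa-d}\,\phi_r(P'/P)\,w_{P'}(d-2r).\tag{12}$$

The finite set of lattices $P'$ does not depend on $k$ or $r$. So both sides of (12) are fixed Laurent polynomials in $q^{d/2}$ and $q^r$. For each integer $r\ge1$ they agree for infinitely many $d$. Hence (12) holds for all complex $d$ and $r$.

Put $r=s$ and $d=\kappa+s$. The factors $[P':P'\cap P_0]^{r+\kappa-d}$ become 1, and we obtain (10).

The right side of (10) does not involve $P_0$, and $w_P$ is not identically zero. So $\gamma_P$ is independent of $P_0$. Choosing $P_0\supset P'$ gives the first identity in (11). Finally, by that identity, (10) and (3),
$$\begin{aligned}
\gamma_P(s)Z_P(s)&=\sum_{P'\supset P}\gamma_{P'}(s)\,w_{P'}(\kappa+s)
=\sum_{P\subset P'\subset P''}\phi_s(P''/P')\,w_{P''}(\kappa-s)\\
&=\sum_{P''\supset P}[P'':P]^s\,w_{P''}(\kappa-s)=Z_P(-s).\qquad∎
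\end{aligned}$$

## 5. Proof of Theorem 1

**Part (a).** Uniqueness holds because infinitely many values are prescribed. Define $A_M$ by the first sum in (2). By Lemma 4(b), this sum is unchanged when $M$ is replaced by $M\perp H^k$. So it suffices to prove the density formula for $k=0$ and $m\ge n$.

We use $n$-frames in $V\perp(E^n,-B)$, so $d=m+n$ and $r=n\le d/2$. Put $\beta=\prod_{i=1}^n(1-q_E^{-i})$. This is the volume of the set of bases of $L$ in $L^n$.

Consider the tuples $y\in P^n$ whose $L$-components $(l_i)$ form a basis of $L$. Such a tuple has the form $y_i=(x(l_i),l_i)$ for a unique $x\in x_0+\operatorname{Hom}(L,M)$. Then $G(y)$ is the form $Q\circ x-B$, written in the basis $(l_i)$.

Let $S$ be the set of isotropic frames among these tuples. The lattice $\mathcal H_n$ is stable under $\mathrm{GL}_n(\mathcal O)$. So (4) shows that the limit (1) exists and that $\lambda_P(S)=\beta\,\alpha(M)$.

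Put $N=M+\Pi P$. It has index $q_E^n$ in $P$, so
$$\lambda_N(S)=q_E^{n^2}\beta\,\alpha(M).\tag{13}$$
Since $\Pi P\subset R(N)$, we have $\bar N\cong\bar M$. Lemma 4(c) with $r=0$ therefore gives
$$\frac{\Delta(m+n)}{w_N(m+n)}=\frac{\Delta(m)}{w_M(m)}.$$

The set $S$ consists of the bases of $P\cap U$, for those totally isotropic $n$-planes $U$ with $M+(P\cap U)=P$. By Nakayama's lemma, this condition is equivalent to $N+(P\cap U)=P$. By (6), it is equivalent to $N_U\supset P$.

If $N_U=P'\supset P$, then (6) also gives $[U^\sharp:P\cap U]=[P':P]$. Lemma 5 and (9) now yield
$$\lambda_N(S)=\sum_{P'\supset P}[P':P]^{\kappa-m}\,\phi_n(P'/N)\,\frac{\Delta(m)}{w_M(m)}\cdot\frac{w_{P'}(m-n)}{\Delta(m-n)}.\tag{14}$$

The modules $P'/N$ and $P'/M$ have the same reduction modulo $\Pi$, so they need the same number of generators. Since $P'/M$ has rank $n$, this number is $n$ if $P'/M$ is torsion-free, and is larger otherwise. Being torsion-free means $P'\cap V=M$. Hence
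$$\phi_n(P'/N)=\begin{cases}q_E^{n^2}\beta\,[P':P]^n&\text{if }P'\cap V=M,\\0&\text{otherwise.}\end{cases}$$
Comparing (13) and (14) gives the density formula.

For the second sum in (2), write $A(s)$, $Z(s)$ and $\gamma(s)$ for the following functions of an admissible lattice $M$:
$$M\mapsto A_M(s),\qquad M\mapsto Z_{P_M}(s),\qquad M\mapsto\gamma_{P_M}(s).$$
Sort the overlattices $P'$ of $P_M$ by $M'=P'\cap V$. Then $P'\supset P_{M'}$, so $M'$ is admissible. Also $[P_{M'}:P_M]=[M':M]$. Thus
$$Z(s)=\nu_{-s}\cdot A(s),\qquad\text{and by (3)}\qquad A(s)=(\nu_{-s}\mu)\cdot Z(s).\tag{15}$$
This completes (a).

**Part (b).** The first identity in (11) gives, for any $f$ and $G$,
$$\gamma(s)\,(f\cdot G)=(\nu_sf)\cdot(\gamma(s)G).\tag{16}$$
Using (15), (16), (11) and (3), we find
$$\gamma(s)A(s)=\mu\cdot\bigl(\gamma(s)Z(s)\bigr)=\mu\cdot Z(-s)=(\mu*\nu_s)\cdot A(-s)=\phi_s\cdot A(-s).$$

**Part (c).** By (16), part (b) and (3),
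$$\gamma(s)\bigl(\mu\cdot A(s)\bigr)=(\nu_s\mu)\cdot\bigl(\gamma(s)A(s)\bigr)=\bigl((\nu_s\mu)*\phi_s\bigr)\cdot A(-s)=\mu\cdot A(-s).\qquad∎$$

**Example.** Take the quadratic case with $q$ odd and $x_0=0$. Let $B=\langle u\rangle$, where $u$ is a unit with quadratic residue symbol $\xi$. Let $M=\langle\varpi^2\rangle$, which is not a vertex lattice. Its only proper overlattice is $M'=\langle1\rangle$.

With $X=q^{-k}=q^{-(s+1)/2}$, counting solutions modulo $\mathfrak p$ gives
$$\alpha(M\perp H^k)=1-X,\qquad \alpha(M'\perp H^k)=1+\xi X.$$
So $A_M=1-X^2$, $A_{M'}=1+\xi X$ and $A_M^\circ=-\xi X(1+\xi X)$. Here $[P_0:P]=q$ and $w_{P_0}(1+s)=1+\xi X$. Part (c) reduces to the identity $q^{(s-1)/2}=q^s\,q^{-(s+1)/2}$.

## 6. Proof of Theorem 2

From now on we are in the quadratic case.

### The factor $\gamma_P$

We need the classical list of maximal lattices. Here is a derivation valid in every characteristic.

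Let $J$ denote any binary lattice whose reduction modulo $\mathfrak p$ is anisotropic. Its bilinear form is unimodular, its nonzero values have even valuation, and its discriminant algebra is the unramified quadratic field. Let $J^\varpi$ be the same lattice with its form multiplied by $\varpi$.

Write $P_0=H^a\perp K$ with $a$ as large as possible. By Hensel's lemma and Lemma 4(b), $\bar K$ is anisotropic. So $\rho(K)\le2$, and if $\rho(K)=2$ then a lattice $J$ splits off.

The form $\varpi^{-1}Q$ modulo $\mathfrak p$ is well defined on $R(K)/\varpi K$, and it is anisotropic. Indeed, if $x\in R(K)$ and $Q(x)\in\mathfrak p^2$, then $K+\mathfrak o\varpi^{-1}x$ is integral, so $x\in\varpi K$ by maximality. Hence $\tau(K)\le2$. If $\tau(K)=2$, lifting a basis of $R(K)/\varpi K$ gives a lattice $J^\varpi$. It splits off because $h(R(K),K)\subset\mathfrak p$.

What remains after these splittings has $\rho,\tau\le1$. It is $0$, $\langle u\rangle$ or $\langle u\varpi\rangle$ with $u$ a unit, or else a binary form
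$$K_{\rm ram}=ux^2+bxy+cy^2,\qquad b\in\mathfrak p,\quad \operatorname{ord}c=1.$$
The form $K_{\rm ram}$ is a unit times a homogenized Eisenstein polynomial, which is separable because $D_P\ne0$. A root generates the ring of integers of a ramified quadratic extension. So $\xi=\delta=0$ for this form.

The quadratic characters of discriminant algebras multiply under orthogonal sums of even rank. With $Y=q^{-s/2}$, we obtain the following table.

| $K$ | $w_{P_0}(1+s)$ | Invariants of $P_0$ |
|---|---|---|
| $\langle u\rangle$ | $1$ | $\operatorname{ord}D=0,\ \eta=1$ |
| $\langle u\varpi\rangle$ | $1+Y$ | $\operatorname{ord}D=1,\ \eta=1$ |
| $J\perp\langle u\varpi\rangle$ | $1-Y$ | $\operatorname{ord}D=1,\ \eta=-1$ |
| $\langle u\rangle\perp J^\varpi$ | $1-Y^2$ | $\operatorname{ord}D=2,\ \eta=-1$ |
| $0$ | $1+q^{-1/2}Y$ | $\delta=0,\ \xi=1$ |
| $J$ | $1-q^{-1/2}Y$ | $\delta=0,\ \xi=-1$ |
| $K_{\rm ram}$ | $1-q^{-1}Y^2$ | $\delta=0,\ \xi=0$ |
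| $J^\varpi$ | $(1+q^{1/2}Y)(1-q^{-1}Y^2)$ | $\delta=1,\ \xi=-1$ |
| $J\perp J^\varpi$ | $(1-q^{1/2}Y)(1-q^{-1}Y^2)$ | $\delta=1,\ \xi=1$ |

The two ternary forms are anisotropic by parity of valuations, which gives $\eta=-1$.

In the first four rows,
$$w_{P_0}(1-s)/w_{P_0}(1+s)=\eta\,Y^{-\operatorname{ord}D}.$$
In the next three rows, $\theta(s)\,w_{P_0}(1+s)=1$. In the last two rows,
$$\theta(s)\,w_{P_0}(1+s)=1-\xi(q^{1/2}+q^{-1/2})Y+Y^2,$$
and replacing $s$ by $-s$ multiplies this by $Y^{-2}$. This proves the formula for $\gamma_{P_0}$.

If $[P_0:P]=q^j$, then $\operatorname{ord}D_P=\operatorname{ord}D_{P_0}+2j$ and $\gamma_P=q^{js}\gamma_{P_0}$. The invariants $\eta$, $\xi$ and $\mathfrak d$ depend only on the space. The formula for $\gamma_P$ follows.

### The Siegel series

Write $B=\sum_{i\le j}a_{ij}t_it_j$. For a symmetric matrix $z$, put $\langle B,z\rangle=\sum_{i\le j}a_{ij}z_{ij}$. When $\operatorname{char}F\ne2$, this is the trace pairing with the half-integral matrix of $B$. Define $\ell(z)$ by $q^{\ell(z)}=[z\mathfrak o^n+\mathfrak o^n:\mathfrak o^n]$.

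Let $\psi$ be an additive character of order $0$. The Siegel series is
$$b_B(X)=\sum_{z\in\operatorname{Sym}_n(F)/\operatorname{Sym}_n(\mathfrak o)}\psi(-\langle B,z\rangle)\,X^{\ell(z)}.$$
At most $q^{jn(n+1)/2}$ classes have $\ell(z)=j$, so the sum converges absolutely for small $X$. As in [I1], define $F_B$ by
$$b_B(X)=(1-X)\prod_{i=1}^{\lfloor n/2\rfloor}(1-q^{2i}X^2)\cdot F_B(X)\cdot
\begin{cases}(1-q^{n/2}\xi_BX)^{-1}&n\text{ even},\\1&n\text{ odd}.\end{cases}$$

A map $x:L\to H$ is a pair of vectors $u,v\in\mathfrak o^n$, and $\langle Q\circ x,z\rangle={}^tuzv$. So the average of $\psi(\langle Q\circ x,z\rangle)$ over all $x:L\to H^k$ is $q^{-k\ell(z)}$.

The group $\varpi^{-e}\operatorname{Sym}_n(\mathfrak o)/\operatorname{Sym}_n(\mathfrak o)$ is dual to $\mathcal H_n/\varpi^e\mathcal H_n$. By orthogonality of characters, the part of $b_B(q^{-k})$ indexed by this group is the $e$-th term of (1) for the lattice $H^k$. Hence $b_B(q^{-k})=\alpha(H^k)$ for large $k$.

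Apply Theorem 1(a) with $M=0$, for which $w_M(2k)=1+q^{-k}$. Changing the sign of a form changes neither $\tau$ nor $\chi$, so $A_0=Z_{-B}=Z_B$. By the identity theorem,
$$b_B(X)=(1-X)\prod_{1\le i<n/2}(1-q^{2i}X^2)\cdot Z_B(s),\qquad X=q^{-(s+n+1)/2}.\tag{17}$$
Thus $F_B=Z_B$ for odd $n$, and $F_B=\theta Z_B$ for even $n$.

In the odd case this is visibly a polynomial. In the even case, consider an overlattice $P'$ of $(L,B)$. If $\tau(P')>0$, then $w_{P'}(1+s)$ is divisible by $1-q^{-1-s}$. If $\tau(P')=0$, then $P'$ is unimodular and $\theta(s)w_{P'}(1+s)=1$ by the table. So $F_B$ is again a polynomial.

The substitution $s\mapsto-s$ is $X\mapsto q^{-n-1}X^{-1}$, and $q^{-s/2}=q^{(n+1)/2}X$. The functional equation of $F_B$ now follows from (11) and the formula for $\gamma_B$. ∎

Equations (11) and (17) also apply to regular forms with $D_B=0$ in characteristic 2, such as $t_1^2+\varpi^3t_2^2$.

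## 7. Proof of Corollary 3

We recall the definitions from [IK1]. For a lattice $N$ of rank $d$, the Gross–Keating invariant $\mathrm{GK}(N)$ is the lexicographically greatest sequence of integers $0\le a_1\le\dots\le a_d$ for which some basis satisfies
$$\operatorname{ord}Q(e_i)\ge a_i,\qquad\operatorname{ord}h(e_i,e_j)\ge(a_i+a_j)/2.$$
Such a basis is called optimal. The extended datum $\mathrm{EGK}(N)$ records this sequence. For each $j$ with $a_j<a_{j+1}$ or $j=d$, it also records the invariant $\xi$ (for even $j$) or $\eta$ (for odd $j$) of the span of $e_1,\dots,e_j$.

We use two theorems of Ikeda and Katsurada.

1. The sum $|\mathrm{GK}(N)|=\sum a_i$ differs from $\operatorname{ord}D_N$ by a constant depending only on the space $N\otimes F$ [IK1, Theorem 0.1].
2. For fixed $F$, the datum $\mathrm{EGK}(N)$ determines the Siegel series of $N$ [IK2, main theorem]. By (17), it therefore determines $Z_N$.

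Take $x_0=0$, $k=0$ and $s=m-n-1$ in Theorem 1(a). This gives
$$\alpha(M)=\frac{\Delta(m)}{\Delta(m-n)\,w_M(m)}
\sum_{M\subset M'\subset\varpi^{-1}M}(-1)^jq^{\,j(j-1)/2-js}\,Z_{P_{M'}}(s),\tag{18}$$
where $M'$ is integral and $j=\dim M'/M$. We show that the multiset determines every ingredient of (18).

The datum of $M$ is the only one of smallest rank. So the multiset determines $m$, $n$ and $\mathrm{EGK}(M)$. Each remaining datum determines its function $Z_{P_{M'}}$, by fact 2. It also determines $j$: by fact 1,
$$2j=|\mathrm{GK}(P_M)|-|\mathrm{GK}(P_{M'})|,$$
and $|\mathrm{GK}(P_M)|$ is the largest value among the remaining data.

It remains to recover $w_M$, that is, $\rho(M)$ and $\chi(M)$. Let $r$ be the number of zero entries of $\mathrm{GK}(M)$. In an optimal basis, $e_{r+1},\dots,e_m$ lie in $R(M)$, so $\rho(M)\le r$.

Conversely, choose a basis whose last $\tau(M)$ vectors lie in $R(M)$. It satisfies the defining inequalities for the sequence of $\rho(M)$ zeros followed by $\tau(M)$ ones. Lexicographic maximality gives $r\le\rho(M)$.

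So $\rho(M)=r$, and the first $r$ vectors of an optimal basis reduce to a basis of $\bar M$. If $r$ is even and positive, $\chi(M)$ is the invariant $\xi$ of their span, which is recorded in $\mathrm{EGK}(M)$. If $r=0$ then $\chi(M)=1$, and if $r$ is odd then $\chi(M)=0$. ∎
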